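\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}[1]{\mathscr{#1}}
\newcommand{\ch}{\operatorname{Ch}}
\newcommand{\ho}{\operatorname{Ho}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\begin{document}

\title{On the Quillen type of a model category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct proper stable model categories, in Hovey's sense, whose underlying $\infty$-categories are equivalent but which no zigzag of Quillen equivalences connects. In contrast, two model structures with the same weak equivalences are always connected by a zigzag of length two.
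\end{abstract}

\maketitle

Two model categories are \emph{Quillen equivalent} if a finite zigzag of Quillen equivalences joins them. As in \cite{Hov99, Hir03, TV02}, a \emph{model category} is complete and cocomplete and has functorial factorizations. This applies to the intermediate terms of a zigzag too. A model category $\C M$ gives rise to two coarser objects:
\begin{itemize}
\item Its \emph{relative category}, which retains the underlying category and the weak equivalences.
\item Its \emph{underlying $\infty$-category} $L\C M$, the hammock localization of the relative category.
\end{itemize}
Quillen equivalences induce equivalences of underlying $\infty$-categories \cite{DK80, MG16}. We ask whether either of these two objects determines $\C M$ up to Quillen equivalence.

For $L\C M$, this is the first question to arise in the comparison between model categories and the homotopy theory of homotopy theories, compare \cite[Chapter 8]{Hov99}. The answer is yes among combinatorial model categories, by Dugger \cite{Dug01} and Lurie \cite[Remark A.3.7.7]{Lur09}. Pavlov \cite{Pav21} upgraded this to an equivalence of homotopy theories, and Arakawa \cite{Ara26} proved the monoidal analogue. In the opposite direction, Schlichting \cite{Sch02} and Dugger--Shipley \cite{DS09} have stable model categories with equivalent triangulated homotopy categories which are not Quillen equivalent. Their examples are distinguished by invariants of $L\C M$, so they do not bear on our question.

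There are many ways of changing the cofibrations while fixing the relative category, e.g.~\cite{Col06, Jar06, Bek10, Mur15}. In these constructions one class of cofibrations contains the other, and the identity is a Quillen equivalence. Two arbitrary model structures with the same weak equivalences come with no Quillen functor between them.

Here we answer both questions. The underlying $\infty$-category is not enough. We fix a universe: sets, ordinals, groups and vector spaces are small, and a class is a subset of the universe.

\begin{thm}\label{main}
For each class of ordinals $\Gamma$ there is a proper stable model category $\C M_\Gamma$ such that:
\begin{enumerate}
\item The $\infty$-categories $L\C M_\Gamma$ are all equivalent.
\item $\C M_\Gamma$ and $\C M_\Delta$ are Quillen equivalent if and only if the symmetric difference of $\Gamma$ and $\Delta$ is a set.
\end{enumerate}
\end{thm}

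The relative category, on the other hand, is enough. No properness or cofibrant generation is needed. We write $(A,B)$ for an object $A\to B$ of an arrow category.

\begin{thm}\label{same}
Let $\C M_1$ and $\C M_2$ be model structures on a category $\C E$ with the same weak equivalences. The arrow category of $\C E$ has a model structure $\tilde{\C M}$ in which $(A,B)\to(A',B')$ is
\begin{itemize}
\item a weak equivalence if $B\to B'$ is one,
\item a cofibration if $A\to A'$ is a cofibration in $\C M_1$ and $A'\cup_AB\to B'$ is a cofibration in $\C M_2$.
\end{itemize}
The functors $A\mapsto(A,A)$ and $B\mapsto(\varnothing,B)$ are left Quillen equivalences
$$\C M_1\longrightarrow\tilde{\C M}\longleftarrow\C M_2.$$
If $\C M_1$ and $\C M_2$ are left, resp.~right, proper, then $\tilde{\C M}$ is too.
\end{thm}

\begin{rem}\label{muro}
The idea behind Theorem \ref{same} comes from Muro \cite[Theorem 3]{Mur15}, who makes the unit $\mathbf 1$ of a monoidal model category cofibrant without changing the weak equivalences. He adds the generating cofibration $\varnothing\to\mathbf 1$ and the generating trivial cofibration $\tilde{\mathbf 1}\to\tilde{\mathbf 1}\amalg\mathbf 1\to C$, where $C$ is the mapping cylinder of a cofibrant resolution $\tilde{\mathbf 1}\to\mathbf 1$. His cell complexes are built, and his lifting problems solved, in two steps: new cells first, old cells afterwards.

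We must add a proper class of new cells, so the small object argument is unavailable. Instead we record the new cells in a separate coordinate and use cofibrations of a similar two-step form (Lemma \ref{comma}). In Theorem \ref{same} the new cells are the cofibrations of $\C M_1$. The second component $B\to A'\cup_AB\to B'$ of a trivial cofibration in $\tilde{\C M}$ is then a relative form of Muro's cylinder inclusion. For Theorem \ref{main} we use Lemma \ref{comma} to adjoin new cells to complexes of abelian groups, without cylinders, so that they represent new homotopy types. The invariant which tells the results apart (Lemma \ref{chase}) has no counterpart in \cite{Mur15}.
\end{rem}

Given any functor $T\colon\C K\to\C N$, let $T{\downarrow}\C N$ be the category of triples $(A,B,\tau\colon TA\to B)$. We usually omit $\tau$. The following lemma is a case of the standard lifting of factorization systems to bifibrations \cite{Sta12}, see also \cite{HP15}. We include the proof because $T$ is not assumed to preserve any colimits.

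\begin{lem}\label{comma}
Let $\C K$ and $\C N$ be complete and cocomplete, with functorial weak factorization systems $(\mathcal L,\mathcal R)$ and $(\mathcal L',\mathcal R')$. Then $T{\downarrow}\C N$ is complete and cocomplete and has a functorial weak factorization system in which $(a,b)\colon(A,B)\to(A',B')$ is
\begin{itemize}
\item in the left class if $a\in\mathcal L$ and $TA'\cup_{TA}B\to B'$ is in $\mathcal L'$,
\item in the right class if $a\in\mathcal R$ and $b\in\mathcal R'$.
\end{itemize}
\end{lem}

\begin{proof}
Limits are componentwise. The colimit of $(A_i,B_i)$ has first component $A=\operatorname{colim}A_i$, and its second component is the push-out of $TA\leftarrow\operatorname{colim}TA_i\to\operatorname{colim}B_i$.

To factor $(a,b)$, first factor $a$ through $A''$ and then factor $TA''\cup_{TA}B\to B'$. To solve a lifting problem, first solve it in $\C K$. The solution determines a lifting problem in $\C N$ with left side $TA'\cup_{TA}B\to B'$, which we solve next. Both classes are closed under retracts.
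\end{proof}

We deal with Theorem \ref{same} first. The prefixes $1$- and $2$- indicate which model structure is meant. The next lemma uses no properness. It rests on the fact that the homotopy category of an undercategory $P/\C E$ only depends on the weak equivalences.

\begin{lem}\label{ext}
In the setting of Theorem \ref{same}, let $w\colon X\to Y$ be a weak equivalence with $X$ $1$-fibrant and $Y$ $2$-fibrant. Then any map $(a,b)\colon(A,B)\to(X,Y)$ extends along any map $(A,B)\to(A',B')$ which is both a cofibration and a weak equivalence.
\end{lem}

\begin{proof}
Put $P=A'\cup_AB$. Then $B\to P$ is a $1$-cofibration, $j\colon P\to B'$ is a $2$-cofibration, and their composite is a weak equivalence. Factor $j$ as a $1$-cofibration $j'\colon P\to C$ followed by a weak equivalence $C\to B'$. Choose a weak equivalence $r\colon Y\to Y'$ with $Y'$ $1$-fibrant, and a path object $(d_0,d_1)\colon (Y')^I\to Y'\times Y'$ in $\C M_1$. Since $B\to C$ is a trivial $1$-cofibration, $rb$ extends to a map $h\colon C\to Y'$.

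We first extend over the new cells. In $A/\C M_1$, the object $A'$ is cofibrant, $rw\colon X\to Y'$ is a weak equivalence between fibrant objects, and $h$ restricts to a map $A'\to Y'$. Hence there are a map $a'\colon A'\to X$ extending $a$ and a right homotopy $A'\to(Y')^I$ from $h|_{A'}$ to $rwa'$ which is constant on $A$. Let $u=(wa',b)\colon P\to Y$. Together with the constant homotopy on $B$, we get a homotopy $P\to(Y')^I$ from $hj'$ to $ru$. As $j'$ is a $1$-cofibration and $d_0$ is a trivial $1$-fibration, it extends to a homotopy $C\to(Y')^I$ starting at $h$. The other end $h'\colon C\to Y'$ satisfies $h'j'=ru$.

Regard $Y$ as an object under $P$ through $u$. The diagram
$$B'\xleftarrow{\ \sim\ }C\xrightarrow{\ h'\ }Y'\xleftarrow{\ \sim\ }Y$$
lies in $P/\C E$, so there is a morphism $B'\to Y$ in $\ho(P/\C E)$. In $P/\C M_2$ its source is cofibrant and its target is fibrant. It is therefore represented by an actual map $b'\colon B'\to Y$ with $b'j=u$ \cite[Theorem 1.2.10]{Hov99}. The pair $(a',b')$ is the required extension.
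\end{proof}

\begin{proof}[Proof of Theorem \ref{same}]
Apply Lemma \ref{comma} to the identity of $\C E$. It shows that the cofibrations are the left class of a functorial weak factorization system. The right class $\mathcal R$ consists of the pairs formed by a trivial $1$-fibration and a trivial $2$-fibration. Define fibrations by the right lifting property with respect to cofibrations which are weak equivalences. Maps in $\mathcal R$ are fibrations and weak equivalences, and the converse follows from the retract argument. The only axiom left is the factorization into a trivial cofibration followed by a fibration.

Given $(A,B)\to(A',B')$, factor $B\to B'$ as a weak equivalence $B\to X$ followed by a $1$-fibration. Then factor $X\to B'$ as a weak equivalence $X\to Y$ followed by a $2$-fibration. Lemma \ref{ext}, applied to the two model structures on $\C E/B'$, says that $(X,Y)\to(B',B')$ is a fibration. Pulling back along $(A',B')\to(B',B')$ we obtain a factorization
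$$(A,B)\longrightarrow(A'\times_{B'}X,\,Y)\longrightarrow(A',B')$$
into a weak equivalence and a fibration. Now factor the first map as a cofibration followed by a map in $\mathcal R$. This cofibration is a weak equivalence by 2-out-of-3. All steps are functorial, so $\tilde{\C M}$ is a model category.

The functors $F_1A=(A,A)$ and $F_2B=(\varnothing,B)$ are left adjoint to the two projections, and they preserve cofibrations and weak equivalences. The second projection $G$ preserves weak equivalences, $GF_1=GF_2=\id$, and there are natural weak equivalences $F_2G\to\id\to F_1G$. Thus $F_1$ and $F_2$ are left Quillen equivalences.

Finally, $G$ preserves limits and colimits. It takes fibrations to $2$-fibrations, and cofibrations to composites of a $1$-cofibration and a $2$-cofibration. This gives the claim on properness.
\end{proof}

We turn to Theorem \ref{main}. Complexes are unbounded and homologically graded. We use two known model structures.
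\begin{itemize}
\item The category $\ch(\ZZ)$ of complexes of abelian groups has the injective model structure. Weak equivalences are quasi-isomorphisms, cofibrations are monomorphisms, and fibrations are surjections with fibrant kernel \cite[Theorem 2.3.13]{Hov99}.
\item For a complete and cocomplete abelian category $\C B$, the category $\ch(\C B)$ has the absolute model structure. Weak equivalences are chain homotopy equivalences, cofibrations are degreewise split monomorphisms, and fibrations are degreewise split epimorphisms \cite[Example 3.4]{CH02}. Mapping cylinders and cocylinders provide functorial factorizations.
\end{itemize}
Both are proper and stable. Their homotopy categories are denoted by $D(\ZZ)$ and $K(\C B)$.

Let $T$ be a bounded complex of additive functors from $\C B$ to abelian groups. Totalization extends it to a functor $T\colon\ch(\C B)\to\ch(\ZZ)$. This extension preserves shifts, cones, chain homotopies, degreewise split monomorphisms, and push-outs along them. Put $\C M(T)=T{\downarrow}\ch(\ZZ)$.

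\begin{lem}\label{glue}
The category $\C M(T)$ is a proper stable model category with componentwise weak equivalences and fibrations. If $S\to T$ is a map of such complexes which is a quasi-isomorphism at each object of $\C B$, then restriction $\C M(T)\to\C M(S)$ is a right Quillen equivalence which preserves and reflects weak equivalences.
\end{lem}

\begin{proof}
Lemma \ref{comma} gives two functorial weak factorization systems, whose right classes are the componentwise fibrations and trivial fibrations. Let $(V,X)\to(V',X')$ be a cofibration such that $V\to V'$ is a weak equivalence. Then $X\to TV'\cup_{TV}X$ is a trivial cofibration. Hence $X\to X'$ is a quasi-isomorphism if and only if $TV'\cup_{TV}X\to X'$ is. So the two systems form a model structure.

Pull-backs, and push-outs along cofibrations, are componentwise, and both components of a cofibration are cofibrations. Properness follows. For $(V,X)$ fibrant, the desuspended cone of the identity, taken componentwise, maps to $(V,X)$ by a fibration with kernel $(V[-1],X[-1])$. Thus the loop functor is a shift and $\C M(T)$ is stable.

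The cone of $S\to T$ is bounded and exact, so $SV\to TV$ is a quasi-isomorphism for every complex $V$. Restriction preserves fibrations, and preserves and reflects weak equivalences. Its left adjoint is $(V,X)\mapsto(V,TV\cup_{SV}X)$. If $(V,X)$ is cofibrant then $SV\to X$ is injective, so the unit at $(V,X)$ is a weak equivalence.
\end{proof}

Our abelian category is built with a proper class of arrows, like Freyd's example used in \cite{CN09}. An object $V$ of $\C A$ consists of a rational vector space $V_0$ and, for each ordinal $\alpha$, an \emph{arm} of linear maps
$$V^\alpha=\bigl(V_0\xrightarrow{f_\alpha}V_1^\alpha\xrightarrow{g_\alpha}V_2^\alpha\bigr).$$
We require $f_\alpha$ and $g_\alpha$ to be identities for all large enough $\alpha$. Morphisms are maps of diagrams.

Let $\C A_\beta$ be the full subcategory where the arms with $\alpha\geq\beta$ consist of identities. It is the category of representations of a small quiver, and the inclusions $\C A_\beta\subset\C A_\gamma$ preserve limits and colimits. Any set of objects of $\C A$ lies in some $\C A_\beta$. Hence $\C A$ is a locally small, complete and cocomplete abelian category, and $\ch(\C A)=\bigcup_\beta\ch(\C A_\beta)$.

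With an arm $V_0\xrightarrow{f}V_1\xrightarrow{g}V_2$ we associate three complexes, in degrees $3,2,1,0$:
\begin{align*}
\mathsf t&=(\ker gf\xrightarrow{\ f\ }\ker g\longrightarrow\coker f\xrightarrow{\ g\ }\coker gf),\\
\mathsf s&=(\ker f\xrightarrow{\ 0\ }\ker g\longrightarrow V_1\xrightarrow{\ g\ }V_2),\\
\mathsf h&=(\ker f\longrightarrow0\longrightarrow0\longrightarrow\coker g).
\end{align*}
The evident inclusions and projections are natural chain maps $\mathsf t\leftarrow\mathsf s\to\mathsf h$. They are quasi-isomorphisms, by the exact sequence of kernels and cokernels of a composite. If $f$ and $g$ are identities then $\mathsf t$ and $\mathsf h$ vanish, whereas $\mathsf s$ is only acyclic.

Let $\Lambda_\alpha$ be the rational vector space with basis $\aleph_\alpha$. For a class of ordinals $\Gamma$ we define
$$T_\Gamma V=\bigoplus_{\alpha\in\Gamma}\Lambda_\alpha\otimes\mathsf t(V^\alpha)\ \oplus\ \bigoplus_{\alpha\notin\Gamma}\Lambda_\alpha\otimes\mathsf h(V^\alpha),\qquad\C M_\Gamma=\C M(T_\Gamma).$$
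For each $V$, only a set of summands are non-zero. The analogous sum for $\mathsf s$ would be a proper class, so Lemma \ref{glue} only lets us exchange $\mathsf t$ and $\mathsf h$ on a set of arms at a time. This suffices for the underlying $\infty$-categories.

\begin{prop}\label{equiv}
The $\infty$-categories $L\C M_\Gamma$ are all equivalent. If the symmetric difference of $\Gamma$ and $\Delta$ is a set, then $\C M_\Gamma$ and $\C M_\Delta$ are Quillen equivalent.
\end{prop}

\begin{proof}
Consider the following relative category $\C R$, which does not depend on $\Gamma$. An object consists of $V$ in $\ch(\C A)$, $X$ in $\ch(\ZZ)$, and chain maps $\tau_\alpha\colon\Lambda_\alpha\otimes\mathsf s(V^\alpha)\to X$ which are zero for all large enough $\alpha$. Morphisms are pairs of maps compatible with all $\tau_\alpha$. Weak equivalences are componentwise. Composition with $\mathsf s\to\mathsf t$ and $\mathsf s\to\mathsf h$ defines a functor $\rho\colon\C M_\Gamma\to\C R$ which preserves weak equivalences.

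Let $\C M_{\Gamma,\beta}\subset\C M_\Gamma$ be the full subcategory where $V$ lies in $\ch(\C A_\beta)$. Let $\C R_\beta\subset\C R$ be the full subcategory where $V$ lies in $\ch(\C A_\beta)$ and $\tau_\alpha=0$ for $\alpha\geq\beta$. These are the categories of Lemma \ref{glue} for $\C B=\C A_\beta$, associated with $T_\Gamma$ and with $V\mapsto\bigoplus_{\alpha<\beta}\Lambda_\alpha\otimes\mathsf s(V^\alpha)$. By that lemma, $\rho$ restricts to a right Quillen equivalence $\C M_{\Gamma,\beta}\to\C R_\beta$ preserving all weak equivalences. So $L\C M_{\Gamma,\beta}\to L\C R_\beta$ is a Dwyer--Kan equivalence.

A hammock involves finitely many objects. Hence $L\C M_\Gamma\to L\C R$ is the directed union of these Dwyer--Kan equivalences, and it is one itself.

For the second claim, replace $\mathsf t$ and $\mathsf h$ with $\mathsf s$ in the summands of $T_\Gamma$ indexed by the symmetric difference. We get a complex $S$ with quasi-isomorphisms $T_\Gamma\leftarrow S\to T_\Delta$, and Lemma \ref{glue} applies.
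\end{proof}

The obstruction is detected on a few objects of $\C A$. Let $c$ be the object with $V_0=\QQ$ all of whose arms consist of identities. For a given ordinal $\alpha$, let $e_0,\dots,e_4$ be the objects whose $\alpha$-th arms are
$$(0,0,\QQ),\quad(0,\QQ,\QQ),\quad(0,\QQ,0),\quad(\QQ,\QQ,0),\quad(\QQ,0,0).$$
Maps between copies of $\QQ$ are identities, and all the other arms consist of identities. There are morphisms $u_n\colon e_{n-1}\to e_n$ for $1\leq n\leq4$, $q\colon e_1\to c$ and $r\colon c\to e_3$, given by the identity wherever source and target are both $\QQ$. They satisfy
$$u_2u_1=0,\qquad u_3u_2=rq,\qquad u_4u_3=0.$$
Note that $c$ is the same object for all $\alpha$.

\begin{lem}\label{chase}
Let $Z\colon\C A\to\ch(\ZZ)$ be a functor, not necessarily additive, $\varphi\colon Z\to T_\Gamma$ a natural transformation, and $\alpha\in\Gamma$. Assume that $Z(e_n)$ is acyclic for $1\leq n\leq4$ and that $H_0Z(e_0)\to H_0T_\Gamma(e_0)$ is surjective. Then the group $Z(c)_1$ has cardinality at least $\aleph_\alpha$.
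\end{lem}

\begin{proof}
The constant functor $Z(0)$ is a direct summand of $Z$ on which $\varphi$ vanishes. After removing it, we may assume that $Z$ preserves zero morphisms.

The complex $T_\Gamma(e_0)$ is $\Lambda_\alpha$ in degree $0$, and $T_\Gamma(e_4)$ is $\Lambda_\alpha$ in degree $3$. For $n=1,2,3$, the complex $T_\Gamma(e_n)$ is $\id\colon\Lambda_\alpha\to\Lambda_\alpha$ in degrees $n$ and $n-1$. The map $T_\Gamma(u_n)$ is the identity in degree $n-1$.

For each $w\in\Lambda_\alpha$, choose a cycle $\xi_0\in Z(e_0)_0$ with $\varphi\xi_0=w$, and then $\xi_1\in Z(e_1)_1$ with $d\xi_1=u_1\xi_0$. Suppose that $Z(c)_1$ has fewer than $\aleph_\alpha$ elements. Then two different values of $w$ give the same $q\xi_1$. Subtracting, we obtain $w\neq0$, $\xi_0$ and $\xi_1$ as above with $q\xi_1=0$.

Now we use acyclicity three more times.
\begin{itemize}
\item Since $du_2\xi_1=u_2u_1\xi_0=0$, we have $u_2\xi_1=d\xi_2$ for some $\xi_2\in Z(e_2)_2$.
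\item Since $du_3\xi_2=u_3u_2\xi_1=rq\xi_1=0$, we have $u_3\xi_2=d\xi_3$ for some $\xi_3\in Z(e_3)_3$.
\item Since $du_4\xi_3=u_4u_3\xi_2=0$, the element $u_4\xi_3$ is a boundary in $Z(e_4)$.
\end{itemize}
Applying $\varphi$ to the equations $d\xi_n=u_n\xi_{n-1}$ gives $\varphi\xi_n=w$ for $n=1,2,3$. Hence $w=\varphi u_4\xi_3$ is a boundary in $T_\Gamma(e_4)$, contradicting $w\neq0$.
\end{proof}

A zigzag of Quillen equivalences could induce an equivalence of $\infty$-categories unrelated to that of Proposition \ref{equiv}. The next two lemmas give enough control over an arbitrary one. Consider the functors
$$\sigma V=(V,T_\Gamma V,\id),\qquad\pi(V,X)=V,\qquad\iota X=(0,X),\qquad U(V,X)=X.$$
All four preserve weak equivalences. They take part in Quillen adjunctions
$$\sigma\dashv\pi\dashv(-,0),\qquad\coker\tau\dashv\iota\dashv U.$$
In particular they induce exact functors on homotopy categories, and those induced by $\pi$ and $\iota$ preserve products and coproducts.

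Let $\mathcal D\subset\ho\C M_\Gamma$ be the kernel of $\pi$, and let $\mathcal S\subset\ho\C M_\Gamma$ be the full subcategory where $\tau$ is a quasi-isomorphism. The counits $\iota U\to\id$ and $\sigma\pi\to\id$ are invertible on $\mathcal D$ and on $\mathcal S$, respectively. So we have equivalences $\iota\colon D(\ZZ)\simeq\mathcal D$ and $\sigma\colon K(\C A)\simeq\mathcal S$, with inverses $U$ and $\pi$. We use the same notation for every $\Gamma$.

\begin{lem}\label{intrinsic}
An exact equivalence $\ho\C M_\Gamma\simeq\ho\C M_\Delta$ restricts to equivalences $\mathcal D\simeq\mathcal D$ and $\mathcal S\simeq\mathcal S$, and preserves the class of maps inverted by $U$.
\end{lem}

\begin{proof}
Let $\mathcal D'$ be the smallest thick subcategory which is closed under products and coproducts and contains every object whose identity has finite additive order. We claim that $\mathcal D'=\mathcal D$. Since $K(\C A)$ is $\QQ$-linear, $\pi$ kills those objects, so $\mathcal D'\subset\mathcal D$.

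Conversely, $\iota^{-1}\mathcal D'\subset D(\ZZ)$ is thick and closed under products and coproducts, hence under sequential homotopy colimits. It contains $\ZZ/n$ for all $n>0$. It therefore contains $\QQ/\ZZ$ and the non-zero vector space $(\prod_n\ZZ/n)\otimes\QQ$. So it contains $\QQ$, then $\ZZ$, and then everything.

Thus $\mathcal D$ is determined by the triangulated structure. By the adjunction $\coker\tau\dashv\iota$, the objects of $\mathcal S$ are those with no non-zero maps to $\mathcal D$. By the adjunction $\iota\dashv U$, a map is inverted by $U$ if and only if it is inverted by $\Hom(d,-)$ for all $d$ in $\mathcal D$.
\end{proof}

Write $H=\bigoplus_nH_n$ for total homology, and $[Y,V]=\bigoplus_n\Hom(Y[n],V)$ in $K(\C A)$. Using the objects $e_n$ associated with $\alpha$, define
$$P_\alpha=(e_0\xrightarrow{u_1}e_1\xrightarrow{u_2}e_2),\qquad R_\alpha=e_4,$$
with $e_0$ and $e_4$ in degree $0$. The objects $e_0$, $e_1$, $e_2$ and $e_4$ corepresent the functors $V_2^\alpha$, $V_1^\alpha$, $\ker g_\alpha$ and $\ker f_\alpha$ on $\C A$. Hence $[P_\alpha,V]=H(\coker g_\alpha)$ and $[R_\alpha,V]=H(\ker f_\alpha)$ for any complex $V$. For every $\Gamma$ we obtain a natural isomorphism
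\begin{equation}\label{hom}
HT_\Gamma V\cong\bigoplus_\alpha\Lambda_\alpha\otimes\bigl([P_\alpha,V]\oplus[R_\alpha,V]\bigr).
\end{equation}
Call the complexes $P_\alpha$ and $R_\alpha$ \emph{basic}. The formulas for $[P_\alpha,V]$ and $[R_\alpha,V]$ show that $[Y,Y]=\QQ\cdot\id$ for $Y$ basic, and that $[Y,Y']=0$ for different basic complexes $Y$ and $Y'$.

\begin{lem}\label{basic}
Let $\theta$ be an exact self-equivalence of $K(\C A)$ such that $HT_\Gamma\cong HT_\Delta\theta$ as functors to abelian groups. Then for each $\alpha$, up to shifts and isomorphisms, $\theta$ either fixes $P_\alpha$ and $R_\alpha$ or exchanges them.
\end{lem}

\begin{proof}
Let $Y$ be $P_\alpha$ or $R_\alpha$. By \eqref{hom}, $\Hom(Y,-)$ is a retract of $HT_\Gamma$, so $\Hom(\theta Y,-)$ is a retract of $HT_\Delta$. By \eqref{hom} and Yoneda's lemma, the identity of $\theta Y$ is a finite sum of composites $\theta Y\to Y_j\to\theta Y$, where each $Y_j$ is a shift of a basic complex. Some composite is non-zero. Both $\theta Y$ and $Y_j$ have endomorphism ring $\QQ$, so $\theta Y\cong Y_j$ for that $j$.

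The group $HT_\Delta\theta Y\cong HT_\Gamma Y\cong\Lambda_\alpha$ has cardinality $\aleph_\alpha$. By \eqref{hom} again, $Y_j$ must be a shift of $P_\alpha$ or $R_\alpha$. Finally, $\theta P_\alpha$ and $\theta R_\alpha$ are not shifts of the same complex, because $[\theta P_\alpha,\theta R_\alpha]=0$.
\end{proof}

A \emph{homotopy equivalence} between model categories is a pair of functors $\Phi$, $\Psi$ in opposite directions which preserve weak equivalences, and whose two composites are joined to the identities by finite zigzags of natural weak equivalences. Homotopy equivalences can be composed. They induce equivalences of underlying $\infty$-categories, and hence exact equivalences of homotopy categories in the stable case.

\begin{prop}\label{no}
If there is a homotopy equivalence $\Phi\colon\C M_\Gamma\rightleftarrows\C M_\Delta\colon\Psi$, then $\Gamma\setminus\Delta$ is a set.
\end{prop}

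\begin{proof}
Put
$$\theta=\pi\Phi\sigma\colon\ch(\C A)\to\ch(\C A),\qquad\psi=U\Psi\iota\colon\ch(\ZZ)\to\ch(\ZZ).$$
By Lemma \ref{intrinsic}, these functors induce exact self-equivalences of $K(\C A)$ and $D(\ZZ)$.

Decompose $T_\Delta=T_1\oplus T_2$, where $T_1V=\bigoplus_{\alpha\notin\Delta}\Lambda_\alpha\otimes\coker g_\alpha$ and $T_2$ collects the remaining summands. Then
\begin{equation}\label{van}
T_1R_\alpha=0=T_2P_\alpha\qquad\text{for }\alpha\notin\Delta.
\end{equation}
The functor $T_\Gamma=U\sigma$ is joined to $U\Psi\Phi\sigma$ by a finite zigzag of natural quasi-isomorphisms. We continue this zigzag as follows:
$$U\Psi\Phi\sigma\longleftarrow U\Psi\sigma\theta\longleftarrow\psi T_\Delta\theta\longrightarrow\psi T_1\theta\oplus\psi T_2\theta.$$
The first arrow comes from the counit $\sigma\pi\Phi\sigma\to\Phi\sigma$, which is a weak equivalence since $\Phi$ preserves $\mathcal S$. The second comes from the counit $\iota U\sigma\theta\to\sigma\theta$, which is inverted by $U$, and hence by $U\Psi$. The third is induced by the two projections, and $\psi$ preserves products in $D(\ZZ)$. So all three are natural quasi-isomorphisms.

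Let us see that Lemma \ref{basic} applies. A complex has rational homology if and only if all positive integers act invertibly on it in $D(\ZZ)$, and $\psi$ preserves this property. The complex $\psi\QQ$ has endomorphism ring $\QQ$, so $\psi\QQ\cong\QQ[m]$ for some $m$. For $X$ with rational homology we thus have natural isomorphisms
$$H_nX\cong\Hom(\QQ[n],X)\cong\Hom(\QQ[n+m],\psi X)\cong H_{n+m}\psi X.$$
Therefore $HT_\Gamma\cong H\psi T_\Delta\theta\cong HT_\Delta\theta$.

Next we carry the direct sum decomposition back along the zigzag. Say that a functor $G\colon\ch(\C A)\to\ch(\ZZ)$ \emph{decomposes} if there is a natural quasi-isomorphism $Z_1\oplus Z_2\to G$, where the $Z_i\colon\ch(\C A)\to\ch(\ZZ)$ are functors with $HZ_i\cong H\psi T_i\theta$. Let $G\to G'$ be a natural quasi-isomorphism. If $G$ decomposes then so does $G'$. If $G'$ decomposes then so does $G$: replace each $Z_i$ with the standard homotopy pull-back of $Z_i\to G'\leftarrow G$, which is $(Z_i)_n\oplus G'_{n+1}\oplus G_n$ in degree $n$. It follows that $T_\Gamma$ decomposes. Fix such a map $Z_1\oplus Z_2\to T_\Gamma$.

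Let $\alpha\in\Gamma\setminus\Delta$. By Lemma \ref{basic} and \eqref{van}, we can write $\{1,2\}=\{i,j\}$ so that $Z_i(R_\alpha)$ and $Z_j(P_\alpha)$ are acyclic. We check the hypotheses of Lemma \ref{chase} for $Z_i\to T_\Gamma$.

The complex $Z_i(e_4)$ is acyclic because $e_4=R_\alpha$. For $n=1,2,3$, the complex $Z_i(e_n)$ is acyclic because $T_\Gamma(e_n)$ is. For the same reason, the projection $P_\alpha\to e_0$ is inverted by $HT_\Gamma$, and so by its direct summand $HZ_j$. Hence $Z_j(e_0)$ is acyclic and $Z_i(e_0)\to T_\Gamma(e_0)$ is a quasi-isomorphism.

Lemma \ref{chase} now gives
$$\aleph_\alpha\leq\max\bigl(|Z_1(c)_1|,|Z_2(c)_1|\bigr).$$
The right hand side does not depend on $\alpha$, so $\Gamma\setminus\Delta$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{glue} and Proposition \ref{equiv}, only the `only if' part of (2) remains. Let $F\dashv G$ be a Quillen equivalence, and let $Q$ and $R$ be the cofibrant and fibrant replacement functors. Then $FQ$ and $GR$ preserve weak equivalences, and there are natural weak equivalences
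$$\id\longleftarrow Q\longrightarrow GRFQ,\qquad FQGR\longrightarrow R\longleftarrow\id$$
by \cite[Proposition 1.3.13]{Hov99}. So a zigzag of Quillen equivalences between $\C M_\Gamma$ and $\C M_\Delta$ yields a homotopy equivalence. By Proposition \ref{no}, applied in both directions, $\Gamma\setminus\Delta$ and $\Delta\setminus\Gamma$ are sets.
\end{proof}

\begin{rem}
All we used about the intermediate terms of the zigzag is that they have cofibrant and fibrant replacement functors. They need not be pointed, additive, proper or locally small. Functoriality, however, is essential to the argument. Theorem \ref{main} makes no assertion about zigzags through categories which only satisfy the model category axioms without functorial factorizations.
\end{rem}

We close with a consequence for Pavlov's theorem \cite{Pav21}, which identifies combinatorial model categories, localized at Quillen equivalences, with presentable $\infty$-categories and left adjoints. It does not extend to all model categories.

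\begin{cor}
Consider the category of model categories and left Quillen functors, localized at the Quillen equivalences. The functor from this localization to the homotopy category of $\infty$-categories and left adjoints is not fully faithful.
\end{cor}

\begin{proof}
Form the category whose objects are model categories and whose morphisms are functors preserving weak equivalences, modulo zigzags of natural weak equivalences. The rule $F\mapsto FQ$ is a functor to this category, since $F'QFQ\to F'FQ$ and $Q\to\id$ are natural weak equivalences. It inverts Quillen equivalences by the previous proof. Hence objects which are isomorphic in the localization are homotopy equivalent.

Let $\Gamma$ be the class of all ordinals. By Proposition \ref{no}, $\C M_\Gamma$ and $\C M_\varnothing$ are not isomorphic in the localization. Their images are isomorphic by Proposition \ref{equiv}.
\end{proof}

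\end{document}
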